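# Sharp posterior contraction rates for the population polytope in finite admixture models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast the posterior distribution locates the population polytope of an admixture model from $m$ documents of $n$ words each. For symmetric Dirichlet proportions we obtain an explicit rate for every true configuration of topics, including overfitted and linearly dependent ones. The rate depends on the number of topics lying off each facet and on whether a topic is repeated. When the distinct topics are affinely independent, it is the exact order of the posterior error, with no logarithmic factor, except at finitely many values of the Dirichlet parameter. For uniform proportions and no repeated topic this order is $m^{-1}+m^{-1/2}n^{-1/4}$. We also give matching lower bounds for arbitrary estimators, and an improved rate for general proportions.

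## 1. Introduction

Admixture models [3, 16] describe grouped categorical data through $k$ probability vectors $\theta_1,\dots,\theta_k\in\Delta^d$, called topics. Each of $m$ documents consists of $n$ words drawn from its own random convex combination of the topics. The convex hull $G$ of the topics is the population polytope.

Nguyen [15, Theorem 1] showed that, as $m,n\to\infty$, the posterior of $G$ contracts in Hausdorff distance at the rate
$$\Big[\frac{\log m}{m}+\frac{\log n}{n}+\frac{\log n}{m}\Big]^{1/(2(p+\alpha))}.\tag{1}$$
Here $p=(k-1)\wedge d$, and $\alpha$ measures the decay of mass at the boundary of $G$. For exactly fitted or well separated vertices, $p$ can be replaced by $1$; see also [17].

Later work has mostly used one sample size at a time. For fixed $n$, moment and likelihood methods give $m^{-1/2}$ for linearly independent topics [1, 18] and $m^{-1/4}$ under overfitting [18]. Do, Chakraborty, Terhorst and Nguyen [7] obtain posterior rates of this kind without linear independence, and with an unknown Dirichlet parameter. Chen, He, Yang and Liang [5] obtain $\sqrt{\log(m\vee n)/n}$ without knowing the law of the proportions. The faster rate $(mn)^{-1/2}$ is available, up to logarithms, with anchor words [2], and for Gaussian topics [14].

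Wang [18] conjectured that letting $n$ grow should improve the rates in $m$. For the related problem of a simplex observed in Gaussian noise, the joint dependence on sample size and noise level is listed as open in [12].

### Overview of results

Let the proportions be Dirichlet$(\gamma,\dots,\gamma)$. Theorem 1 gives a joint rate in $(m,n)$ at every true configuration. Theorems 2 and 3 show that it is sharp for two large classes of configurations. For example, with $k$ affinely independent topics and $\gamma<2$, the posterior error has exact order
$$m^{-1/\gamma}+m^{-1/2}n^{-(2-\gamma)/4}.$$
For $\gamma=1$ and $n\asymp m$ this is $m^{-3/4}$, while the earlier results applicable here give at best $m^{-1/2}$. For $\gamma>2$ no estimator improves on $m^{-1/2}$, however long the documents are. Thus the gain conjectured by Wang occurs below a threshold and not above it.

Theorem 4 drops the Dirichlet assumption. Under the hypotheses of [15, Theorem 1], it doubles the exponent of the terms involving $m$ in (1), and it removes the dimension from the remaining term.

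### Method of proofs and tools

The main tool is a statistic that tilts a document exponentially toward a facet of the true polytope. Its mean detects displacements of that facet at any scale down to $n^{-1/2}$. Its second moment is small because few documents lie near the facet. This gives lower bounds on the Hellinger distance that are uniform in $n$. Matching upper bounds come from writing a gamma variable as a random multiple of a smooth one.

Several ingredients are known. The moment identity (7) is the Cifarelli–Regazzini identity [6], and Lemma 3 is a version of the fixed-length inverse bounds of [7, 18]. The second-order effect of repeated components goes back to Chen [4]. The exponent $1/\gamma$ is classical for densities with a singular endpoint [10]. The Bayesian arguments follow [8], with median-of-means tests [13].

Section 2 states the results. Sections 3 and 4 collect geometric and Bayesian lemmas, whose proofs are in the appendices. Sections 5 and 6 bound the Hellinger distance from below and above, and Section 7 proves the main theorems.

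### Notations

We write $d_{\mathcal H}$ for Hausdorff distance, $V$ for total variation distance, and $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$. A linear function on $\mathbb R^{d+1}$ is *unit* if its coefficient vector has Euclidean norm one. Positive constants $c,C,\varepsilon_0$ may change between lines. They may depend on the true topics, the law of the proportions and the prior, but not on $m$, $n$, $\varepsilon$ or the variable parameter $\Theta$.

## 2. Main results

### Model description

Let $k\ge2$, $\Theta=(\theta_1,\dots,\theta_k)\in(\Delta^d)^k$ and $G=\operatorname{conv}\Theta$. To generate a document, draw $\beta$ from a known law $P_\beta$ on $\Delta^{k-1}$ and put $\eta=\sum_j\beta_j\theta_j$. Then draw $X_1,\dots,X_n$ independently from $\eta$. We identify words with coordinate vectors, so that $E[X_t\mid\eta]=\eta$.

Let $p_\Theta$ be the law of one document and $E_\Theta$ the corresponding expectation. The data $\mathcal S$ are $m$ independent documents generated by $\Theta^*$, whose polytope is $G_0$. We abbreviate $E_*=E_{\Theta^*}$ and $h(\Theta)=h(p_\Theta,p_{\Theta^*})$.

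### Asymptotic setting and rates

Throughout, $m\to\infty$ and $n=n(m)\ge k$ satisfies $\log n=o(m)$. Bounded $n$ is allowed. Put $\varepsilon_{m,n}=\log(mn)/m$.

**Assumptions.**

- **(P)** The prior satisfies $\Pi(\max_j\|\theta_j-\theta_j^*\|\le t)\ge ct^{kd}$ for small $t$.
- **(D)** $P_\beta$ is Dirichlet$(\gamma,\dots,\gamma)$ for some $\gamma>0$.

Let $\phi_1,\dots,\phi_{k_0}$ be the distinct true topics, $I_g=\{j:\theta_j^*=\phi_g\}$ and $k_g=|I_g|$. For $j\in I_g$, put $s_j=1$ if $k_g=1$ and $s_j=2$ otherwise. Put
$$a_j=\gamma\max\big\{\#\{i:\theta_i^*\notin F\}:\ F\text{ is a facet of }G_0\text{ containing }\theta_j^*\big\},$$
with $a_j=0$ if there is no such facet. For $s\in\{1,2\}$, $a\ge0$ and $0<\varepsilon\le1$, define
$$\rho_{s,a}(\varepsilon)=\begin{cases}\varepsilon^{1/a}+\varepsilon^{1/(2s)}\,n^{-(2s-a)/(4s)},&a<2s,\\ \varepsilon^{1/(2s)},&a\ge2s,\end{cases}\qquad \delta_n(\varepsilon)=\max_j\rho_{s_j,a_j}(\varepsilon),$$
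where $\varepsilon^{1/0}=0$.

**Theorem 1.** *Assume (P) and (D), and let $\Theta^*$ be arbitrary. For a large constant $C$,*
$$\Pi\big(d_{\mathcal H}(G,G_0)>C\,\delta_n(\varepsilon_{m,n})\mid\mathcal S\big)\to0$$
*in probability. Moreover, with posterior probability tending to one, the topics can be labelled so that $\|\theta_j-\theta_j^*\|\le C\rho_{s_j,a_j}(\varepsilon_{m,n})$ whenever $\theta_j^*$ is a vertex of $G_0$, and $\|\theta_j-\theta_j^*\|\le C\varepsilon_{m,n}^{1/(2s_j)}$ for every $j$.*

**Remarks.**

1. Neither $d$ nor the dimension of $G_0$ enters the exponents directly. The rate is always $O(\varepsilon_{m,n}^{1/4})$, and it is $O(\varepsilon_{m,n}^{1/2})$ if the true topics are distinct.
2. No geometric condition is placed on the prior, and topics may have zero entries.

Call $\Theta^*$ *simplicial* if $k_0\ge2$ and $\phi_1,\dots,\phi_{k_0}$ are affinely independent. Any amount of overfitting by repetition is allowed, and $a_j=\gamma\max_{i\ne g}k_i$ for $j\in I_g$.

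Call $\Theta^*$ *generic* if the topics are distinct and any $p_0+1$ of them are affinely independent, where $p_0=\dim G_0$. This allows $k>d+1$. Every facet then contains exactly $p_0$ topics, so $\delta_n\asymp\rho_{1,(k-p_0)\gamma}$.

**Theorem 2.** *Assume (D). Let $\Theta^*$ be simplicial with positive entries, and let $\gamma k_g\notin\{2,4\}$ for all $g$. Suppose that $\Pi$ has a density that is continuous and positive on the interior of $(\Delta^d)^k$. Then, for every sequence $M_m\to\infty$,*
$$\Pi\big(M_m^{-1}\delta_n(1/m)\le d_{\mathcal H}(G,G_0)\le M_m\,\delta_n(1/m)\mid\mathcal S\big)\to1$$
*in probability.*

**Theorem 3.** *Assume (D), and let $\Theta^*$ have positive entries. Suppose that $\Theta^*$ is simplicial with $\gamma k_g\notin\{2,4\}$ for all $g$, or generic with $(k-p_0)\gamma\ne2$. For all large $m$ and all $n\ge k$ there is a $\Theta'$ such that every estimator $\hat G$ satisfies*
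$$\max_{\Theta\in\{\Theta^*,\Theta'\}}P_\Theta\big(d_{\mathcal H}(\hat G,G)\ge c\,\delta_n(1/m)\big)\ge\tfrac14 .$$
*At the excluded values of $\gamma$, the same holds with $\delta_n(1/(m\log m))$.*

**Remarks.**

1. Theorem 2 covers the usual independent Dirichlet priors on the topics. As an overfitted example, let each vertex of a simplex be repeated twice, with $\gamma<1$. The exact order is then $m^{-1/(2\gamma)}+m^{-1/4}n^{-(2-\gamma)/4}$.
2. The upper bounds are pointwise in $\Theta^*$. They do not conflict with the dimension-dependent minimax bounds of [15, Theorem 3], which concern a supremum over polytopes under different assumptions on the law of $\eta$.
3. We do not determine the logarithmic factors at the excluded values of $\gamma$. Nor do we claim that Theorem 1 is sharp for configurations that are neither simplicial nor generic.

**Theorem 4.** *Let $P_\beta$ be arbitrary and assume (P). Suppose that, for some $\kappa>0$, every $\Theta$ in the support of $\Pi$ and every vertex $\phi$ of $G$ satisfy*
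$$P_\Theta(\|\eta-\phi\|\le t)\ge ct^\kappa,\qquad 0<t\le1.\tag{2}$$
*Then, for a large constant $C$, in probability,*
$$\Pi\Big(d_{\mathcal H}(G,G_0)>C\big[\varepsilon_{m,n}^{1/\kappa}+\sqrt{\log n/n}\,\big]\;\Big|\;\mathcal S\Big)\to0 .$$

**Remark.** The thickness and $\alpha$-regularity assumptions of [15] give (2) with $\kappa=p+\alpha$. Indeed, the ball of radius $t$ at $\phi$ contains a copy of $G$ shrunk by a factor of order $t$. Under the corner condition (A2) of [15], Lemma 1 of that paper transfers our upper bounds to its minimum-matching metric.

## 3. Geometric preliminaries and basic lemmas

We first record properties of $\rho$. Put $\Lambda=\sqrt n\wedge\varepsilon^{-1/a}$, with $\Lambda=\sqrt n$ if $a=0$. For $a<2s$, the larger of the two terms of $\rho_{s,a}$ equals $(\varepsilon\Lambda^a)^{1/(2s)}/\Lambda$. Hence
$$\sqrt{\varepsilon\Lambda^a}\le(\Lambda\rho_{s,a}(\varepsilon))^s\le4\sqrt{\varepsilon\Lambda^a}\le4\qquad(a<2s).\tag{3}$$
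From (3) and the definition,
$$\rho_{s,a}\le2\varepsilon^{1/(2s)},\qquad\rho_{1,a}\le2\rho_{2,a},\qquad\rho_{s,a}\le2\rho_{s,a'}\quad(a\le a').\tag{4}$$
For the finitely many values of $a$ that occur, and $K\ge1$ with $K\varepsilon\le1$,
$$K^{1/4}\rho_{s,a}(\varepsilon)\le\rho_{s,a}(K\varepsilon)\le K^C\rho_{s,a}(\varepsilon).\tag{5}$$

Fix a finite family $\mathcal L$ of unit linear functions as follows. For each facet $F$, it contains one function that is nonnegative on $G_0$ and whose zero set in $G_0$ is $F$. It also contains a basis of the linear functions vanishing on $G_0$. For $\ell\in\mathcal L$ put $a_\ell=\gamma\,\#\{j:\ell(\theta_j^*)>0\}$.

Write $v_j=\theta_j-\theta_j^*$ and $\bar v_g=k_g^{-1}\sum_{j\in I_g}v_j$, and let
$$D=\max_g\|\bar v_g\|\vee\max_j\|v_j\|^2 .$$
Let $U(\varepsilon)=U_n(\varepsilon)$ be the set of $\Theta$ such that $D\le\sqrt\varepsilon$ and
$$|\ell(\bar v_g)|\le\rho_{1,a_\ell}(\varepsilon),\quad|\ell(v_j)|\le\rho_{2,a_\ell}(\varepsilon)\qquad\text{whenever }\ell\in\mathcal L,\ \ell(\phi_g)=0,\ j\in I_g.\tag{6}$$
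Let $\tilde U(\varepsilon)$ be the set of all relabellings of members of $U(\varepsilon)$. These sets will play the role of Hellinger balls of radius $\sqrt\varepsilon$.

**Lemma 1.** *Let $\varepsilon\le\varepsilon_0$.*

*(a) On $U(\varepsilon)$ we have $d_{\mathcal H}(G,G_0)\le C\delta_n(\varepsilon)$. Also $\|v_j\|\le C\rho_{s_j,a_j}(\varepsilon)$ whenever $\theta_j^*$ is a vertex of $G_0$.*

*(b) On $U(\varepsilon)$ we have $\min_{j\in I_g}\|v_j\|\le Cd_{\mathcal H}(G,G_0)$ for every vertex $\phi_g$ of $G_0$.*

*(c) Let $\Theta^*$ have positive entries and be simplicial or generic. There are a vertex $\phi_g$ and an $\ell\in\mathcal L$ vanishing at it with the following property. For each $j\in I_g$, some $\Theta'\in U(\varepsilon)$ has $\ell(\theta'_j)\le-c\delta_n(\varepsilon)$, and all its displacements lie in $\operatorname{span}G_0$ and have norm at most $\delta_n(\varepsilon)$.*

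## 4. An abstract posterior contraction lemma

Let $\mathrm{LR}_\Theta$ be the likelihood ratio of $\Theta$ to $\Theta^*$ based on $\mathcal S$. The following facts hold for any $P_\beta$.

**Lemma 2.** *(a) If $h^2(\Theta)\le\tau/m$ on a set $A$, then $\int\mathrm{LR}_\Theta\,d\Pi\ge\Pi(A)/8$ with probability at least $1-16\tau$.*

*(b) Under (P), $\Pi(h^2(\Theta)>C\varepsilon_{m,n}\mid\mathcal S)\to0$ in probability.*

*(c) Let $\varepsilon\le1$, and let $\mathcal T$ be a family of at most $C$ statistics of one document. Suppose that for every $\Theta\in A$ some $T\in\mathcal T$ satisfies*
$$E_*T^2\le C,\qquad E_\Theta T^2\le C,\qquad|E_\Theta T-E_*T|\ge c\sqrt\varepsilon.\tag{$*$}$$
*If $m\varepsilon\ge C'$, there is a test of $\Theta^*$ against $A$ with both error probabilities at most $C'e^{-c'm\varepsilon}$. The constants $c',C'$ depend only on $c,C$.*

## 5. Inequalities for the Hellinger distance

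Assume (D) in this section and the next. Write $\beta$ as a normalized vector of independent gamma variables $\Gamma_j$, whose sum is independent of $\beta$. Computing $E\exp(z\sum_j\Gamma_jf(\theta_j))$ in two ways gives, for linear $f$ and small $z$,
$$E_\Theta(1-zf(\eta))^{-k\gamma}=\prod_{j=1}^k(1-zf(\theta_j))^{-\gamma}.\tag{7}$$
Let $V_k(\Theta)$ be the total variation distance between the laws of $(X_1,\dots,X_k)$ under $\Theta$ and $\Theta^*$.

**Lemma 3.** *$V_k$ vanishes only at relabellings of $\Theta^*$, and $V_k\ge cD$ in a neighbourhood of $\Theta^*$.*

*Proof.* Let $f$ be unit and $\chi_\Theta(z)=\prod_j(z-f(\theta_j))$. Raise (7) to the power $-1/\gamma$. This shows that the coefficients of $\chi_\Theta$ are fixed polynomials in the moments $E_\Theta f(\eta)^r=E_\Theta f(X_1)\cdots f(X_r)$, $r\le k$. They therefore differ from those of $\chi_{\Theta^*}$ by $O(V_k)$. Choosing $f$ injective on the topics of both $\Theta$ and $\Theta^*$ proves the first claim.

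Now let $f$ be injective on $\{\phi_g\}$. For $\Theta$ near $\Theta^*$, integrate over a fixed small circle around $f(\phi_g)$ to get
$$\sum_{j\in I_g}f(v_j)^r=\frac1{2\pi\mathrm i}\oint(z-f(\phi_g))^r\Big(\frac{\chi_\Theta'}{\chi_\Theta}-\frac{\chi_{\Theta^*}'}{\chi_{\Theta^*}}\Big)dz=O(V_k),\qquad r=1,2.$$
Apply this to a basis of such functions $f$. ∎

The next lemma uses the whole document. Fix $\ell\in\mathcal L$, and put $a=a_\ell$, $J=\{j:\ell(\theta_j^*)=0\}$ and $N=n-k$. Fix a unit $f$ that is injective on $\{\phi_g\}$. For $0\le i<k$ define
$$T_{i,\lambda}=\prod_{t=1}^if(X_t)\prod_{t=k+1}^n\Big(1-\frac{\lambda\ell(X_t)}N\Big),\qquad D_\lambda=\max_{I_g\subset J}\lambda|\ell(\bar v_g)|\vee\max_{j\in J}\lambda^2\ell(v_j)^2.$$

**Lemma 4.** *There are constants $\lambda_0\ge1$ and $\varepsilon_1>0$ with the following property. If $\lambda_0\le\lambda\le\sqrt n$ and $D\vee D_\lambda\le\varepsilon_1$, then $E_\Theta T_{i,\lambda'}^2\le C\lambda^{-a}$ for all $i<k$ and $\lambda'\in\{\lambda,2\lambda\}$, and*
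$$\max_{i,\lambda'}\ \lambda^a|E_\Theta T_{i,\lambda'}-E_*T_{i,\lambda'}|\ge cD_\lambda-CD.$$

*Proof.* In Steps 1–3 we allow $\lambda_0\le\lambda\le2\sqrt n$ and $D_\lambda\le1$, so that they apply to both values of $\lambda'$. For large $\lambda_0$ we have $N\ge\max(6,\lambda,n/2)$.

Put $q=f^i$ and $\psi(y)=(1-y/N)^N$. Then $E[T_{i,\lambda}\mid\eta]=q(\eta)\psi(\lambda\ell(\eta))$. Also $|\psi^{(r)}(y)|\le Ce^{-y/2}$ for $r\le3$ and $-1\le y\le N$.

*Step 1: mass near the face.* Let $\eta^*=\sum_j\beta_j\theta_j^*$, $y=\lambda\ell(\eta^*)$ and $R=\sum_{j\notin J}\beta_j$. Let $E_J$ denote expectation when $\beta$ is symmetric Dirichlet on the coordinates in $J$ and zero elsewhere. We claim that
$$Ee^{-y/8}\le C\lambda^{-a},\qquad\lambda^aE[F(\beta)\psi^{(r)}(y)]\to(-1)^rc_\ell\,E_JF\tag{8}$$
for some $c_\ell>0$, every continuous $F$ and $r\le2$. The limit is as $\lambda\to\infty$, uniformly in $n\ge\lambda^2/4$.

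If $a=0$, then $y=0$ and the claim is immediate. Otherwise $y=\lambda RZ$, where $R\sim\mathrm{Beta}(a,\gamma|J|)$ and $Z\in[c,1]$. The variables $R$, $Z$ and $(\beta_j/(1-R))_{j\in J}$ are independent. The event $R>1/2$ contributes an exponentially small amount. On its complement, substitute $R=t/\lambda$ and use dominated convergence. This gives (8), with $c_\ell=\Gamma(a)\,EZ^{-a}/\mathrm B(a,\gamma|J|)$.

*Step 2: second moments.* Let $\zeta=\eta-\eta^*=\sum_j\beta_jv_j$, and split $\lambda\ell(\zeta)=u+w$, where
$$u=\lambda\sum_{j\in J}\beta_j\ell(v_j),\qquad w=\lambda\sum_{j\notin J}\beta_j\ell(v_j).$$
Then $\|\zeta\|\le\sqrt D$ and $|u|\le\sqrt{D_\lambda}\le1$. For small $D$ we also have $|w|\le Cy\sqrt D\le y/2$. Hence $y+t(u+w)\ge y/2-1$ for $0\le t\le1$, and
$$E[T_{i,\lambda}^2\mid\eta]\le\exp(-2\lambda\ell(\eta)+\lambda^2/N)\le Ce^{-y}.$$
The second-moment bound follows from (8).

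*Step 3: expansion of the mean.* Expand $t\mapsto q(\eta^*+t\zeta)\psi(y+t(u+w))$ to second order. The difference between its values at $1$ and $0$ is
$$(\nabla q(\eta^*)\cdot\zeta)\,\psi(y)+q(\eta^*)\psi'(y)(u+w)+\tfrac12q(\eta^*)\psi''(y)u^2+O(e^{-y/8}\mathcal E),$$
where $\mathcal E=D+\sqrt{DD_\lambda}+D_\lambda^{3/2}$. Powers of $y$ have been absorbed into the exponential.

Condition on the group sums $B_g=\sum_{j\in I_g}\beta_j$, which determine $\eta^*$ and $y$. By symmetry, $E[\beta_j\mid B]=B_g/k_g$ for $j\in I_g$. Therefore
$$E[\zeta\mid B]=O(D),\qquad E[w\mid B]=O(yD),\qquad E[u\mid B]=\sum_{I_g\subset J}B_gx_g,$$
where $x_g=\lambda\ell(\bar v_g)$. Now (8) gives
$$\lambda^a(E_\Theta-E_*)T_{i,\lambda}=c_\ell\big(-L_i+\tfrac12Q_i\big)+O(\mathcal E)+o(1)D_\lambda,\tag{9}$$
where $o(1)\to0$ uniformly as $\lambda\to\infty$, and
$$L_i=\sum_{I_g\subset J}x_gE_J[B_gf(\eta^*)^i],\qquad Q_i=E_J[f(\eta^*)^iu^2].$$

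*Step 4: no cancellation.* Replacing $\lambda$ by $2\lambda$ turns the bracket in (9) into $-2L_i+2Q_i$. The two brackets together determine $L_i$ and $Q_i$. It therefore suffices to prove
$$\max_i(|L_i|+|Q_i|)\ge cD_\lambda.\tag{10}$$
Indeed, the error terms are then absorbed by taking $\lambda_0$ large and $\varepsilon_1$ small, and using $\sqrt{DD_\lambda}\le\tau D_\lambda+D/\tau$ with a small constant $\tau$.

The second-moment matrix of a Dirichlet vector is positive definite, so $Q_0\ge c\max_{j\in J}\lambda^2\ell(v_j)^2$. Next, apply (7) to the topics in $J$ and differentiate in each $f(\theta_j)$. This gives
$$\sum_{I_g\subset J}x_gE_J\big[B_g(1-zf(\eta^*))^{-\gamma|J|-1}\big]=\frac1{|J|}\prod_{j\in J}(1-zf(\theta_j^*))^{-\gamma}\sum_{I_g\subset J}\frac{k_gx_g}{1-zf(\phi_g)}.$$
If $L_0=\dots=L_{k-1}=0$, comparison of power series yields $\sum_gk_gx_gf(\phi_g)^i=0$ for all $i<k$. The numbers $f(\phi_g)$ are distinct, so $x=0$. Thus the fixed linear map $x\mapsto(L_i)$ is injective, and $\max_i|L_i|\ge c\max_g|x_g|$. This proves (10). ∎

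**Theorem 5.** *Let $n\ge k$ and $\varepsilon\le\varepsilon_0$.*

*(a) There is a family of at most $C$ statistics satisfying $(*)$ on $U(16\varepsilon)\setminus U(\varepsilon)$.*

*(b) If $\Theta\notin\tilde U(\varepsilon)$, then $h^2(\Theta)\ge c\varepsilon$.*

*Proof.* (a) Let $\nu,\nu'\in(0,1)$ be constants to be chosen in that order. If $D\ge\nu'\sqrt\varepsilon$, Lemma 3 gives $(*)$ for the indicator of an event determined by the first $k$ words. There are boundedly many such events.

Suppose that $D<\nu'\sqrt\varepsilon$. Then a constraint in (6) fails for some $\ell$ and some order $s\in\{1,2\}$. Necessarily $a=a_\ell<2s$, since otherwise the constraint follows from $D\le\sqrt\varepsilon$.

Take $\lambda=\nu\Lambda$. By (3) and (5),
$$\lambda\max_{j\in J}|\ell(v_j)|\le\nu\Lambda\rho_{2,a}(16\varepsilon)\le C\nu .$$
Fix $\nu$ so that this forces $D_\lambda\le\varepsilon_1$. The failed constraint and (3) give
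$$D_\lambda\ge(\lambda\rho_{s,a}(\varepsilon))^s\ge\nu^2\sqrt{\varepsilon\Lambda^a}.$$
If $\lambda<\lambda_0$, then $D_\lambda\le\lambda_0^2\nu'\sqrt\varepsilon$, which is a contradiction for small $\nu'$ because $\Lambda\ge1$. So Lemma 4 applies, to both $\Theta$ and $\Theta^*$. For small $\nu'$, its lower bound is at least $c\sqrt\varepsilon\,\lambda^{a/2}$. Thus one of the statistics $\lambda^{a/2}T_{i,\lambda'}$ satisfies $(*)$. These statistics are indexed by $\ell$, $i$ and $\lambda'$, so their number is bounded.

(b) By the Cauchy–Schwarz inequality,
$$|E_\Theta T-E_*T|^2\le4h^2(\Theta)(E_\Theta T^2+E_*T^2).$$
If $\Theta\in\tilde U_n(16\varepsilon_0)$, a relabelling of $\Theta$ lies in $U_n(16\varepsilon')\setminus U_n(\varepsilon')$ for some $\varepsilon'\in[\varepsilon,\varepsilon_0]$. Then (a) gives the claim.

If $\Theta\notin\tilde U_k(16\varepsilon_0)$, then $h(\Theta)\ge c$ by Lemma 3 and compactness.

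In the remaining case there is an $n'\in[k,n)$ with $\Theta\in\tilde U_{n'}(16\varepsilon_0)\setminus\tilde U_{n'+1}(16\varepsilon_0)$. Passing from $n'$ to $n'+1$ decreases each $\rho$ by a factor of at most $2$. So (5) gives $U_{n'}(\varepsilon_0)\subset U_{n'+1}(16\varepsilon_0)$. Applying (a) to the first $n'$ words yields $h^2(\Theta)\ge c\varepsilon_0$. ∎

## 6. Concentration properties of the prior support

We now show that $U(\varepsilon)$ lies in a Hellinger ball of radius of order $\sqrt\varepsilon$ when $\Theta^*$ is simplicial. The first lemma says that a centred random perturbation acts only at second order.

**Lemma 5.** *Let $\{p_x:\|x\|\le c\}$ be densities such that $p_x^{1/4}$ is pointwise $C^2$ in $x$. Suppose that $\|\nabla\log p_x\|^4+\|\nabla^2\log p_x\|^2$ has $p_x$-expectation at most $C$. If $x$ is random and $\|x\|\le t\le c$, then*
$$h(Ep_x,p_0)\le C'(\|Ex\|+t^2).$$

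*Proof.* The hypothesis bounds $\nabla p_x^{1/4}$ in $L^4$, and it bounds $\nabla\sqrt{p_x}$ and $\nabla^2\sqrt{p_x}$ in $L^2$. Taylor's formula gives $\|E\sqrt{p_x}-\sqrt{p_0}\|_2\le C(\|Ex\|+t^2)$.

Let $u=p_x^{1/4}$, and let $u'$ be the same function at an independent copy of $x$. Pointwise,
$$0\le\sqrt{Eu^4}-Eu^2\le\frac{E[(u-u')^2(u+u')^2]}{2\sqrt{Eu^4}}\le2\sqrt{E(u-u')^4}.$$
Hence $\|\sqrt{Ep_x}-E\sqrt{p_x}\|_2^2\le4E\|u-u'\|_4^4\le Ct^4$. ∎

**Theorem 6.** *Let $\Theta^*$ have positive entries, and let $\varepsilon\le\varepsilon_0$. Then $h^2(\Theta)\le C\varepsilon$ in each of the following cases.*

*(a) $\Theta^*$ is simplicial, $\gamma k_g\notin\{2,4\}$ for all $g$, and $\Theta\in U(\varepsilon)$.*

*(b) $\Theta^*$ is generic, $(k-p_0)\gamma\ne2$, and every $v_j$ lies in $\operatorname{span}G_0$ and has norm at most $\delta_n(\varepsilon)$.*

*Without the restrictions on $\gamma$, the bound is $C\varepsilon\log(1/\varepsilon)$.*

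*Proof.* *Step 1: a representation.* We may write $\eta=Z/\mathbf 1^\top Z$, where
$$Z=\sum_g\Gamma_g(\phi_g+\omega_g).$$
The $\Gamma_g\sim\mathrm{Gamma}(\gamma k_g)$ are independent. Each $\omega_g$ is a symmetric Dirichlet average of $(v_j)_{j\in I_g}$, independent of $\Gamma$. In particular $E\omega_g=\bar v_g$.

Put $r=k\gamma+10$. Factor $\Gamma_g=b_gy_g$, with independent $b_g\sim\mathrm{Beta}(\gamma k_g,r-\gamma k_g)$ and $y_g\sim\mathrm{Gamma}(r)$. Then $P(b_g\le t)\le Ct^{\gamma k_g}$. By convexity of $h^2$, it suffices to bound the squared distance given $b$ and then average over $b$.

Given $b$, choose a basis $(\phi_i)_{i\in\mathcal K}$ of $\operatorname{span}G_0$. Extend it by fixed vectors to a basis $(e_i)$ of $\mathbb R^{d+1}$, with dual basis $(e_i^*)$. Give the added vectors new indices and set $b_i=0$ for them. With $\sigma=n^{-1/2}$, define
$$\tau_{ig}=\begin{cases}1,&i=g,\\ b_i\vee\sigma,&i\ne g,\end{cases}\qquad x_{ig}=e_i^*(\omega_g)/\tau_{ig}.$$

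*Step 2: a smooth family.* For now treat $x=(x_{ig})$ as a free parameter with $\|x\|\le c$, so that $\omega_g=\sum_i\tau_{ig}x_{ig}e_i$. Call a pair $(i,g)$ *latent* if $i=g$ or $b_i>\sigma$.

Let $A$ be the $k_0\times k_0$ matrix with entries $\tau_{ig}x_{ig}$ at latent pairs and zeros elsewhere. Put $\Gamma'=(I+A)\Gamma$. Then
$$Z=\sum_g\Gamma'_g\phi_g+\sigma\sum_{(i,g)\text{ not latent}}x_{ig}\Gamma_ge_i.\tag{11}$$
The vector $y'=(\Gamma'_g/b_g)_g$ equals $(I+\tilde A)y$, where the nonzero entries of $\tilde A$ are $x_{gg}$ or $b_gx_{ig}$. Both $A$ and $\tilde A$ are thus linear in $x$, with coefficients at most one.

Let $p_x$ be the joint density of $(y',X_1,\dots,X_n)$. We check the hypotheses of Lemma 5, uniformly in $b$ and $n$.

The density of $y'$ is a product of Gamma$(r)$ densities evaluated at $(I+\tilde A)^{-1}y'$, times a Jacobian. Its fourth root is $C^2$ because $(r-1)/4>2$. Put $W=(1+\|y\|)\sum_g(1+1/y_g)$. The first two logarithmic derivatives of this density in $x$ are $O(W)$ and $O(W^2)$, and $EW^4<\infty$.

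Now hold $y'$ fixed and substitute $\Gamma=(I+A)^{-1}\Gamma'$ in (11). On the support, $\mathbf 1^\top Z\asymp\|\Gamma'\|$ and the entries of $\eta$ are bounded below. So $\eta$ is smooth in $x$, with first and second derivatives $O(\sigma)$. The conditional score of the words is therefore a sum of $n$ independent centred terms of size $O(\sigma)$. Its derivative is another such sum plus $O(n\sigma^2)$. Since $n\sigma^2=1$, the required moments are bounded.

Apply Lemma 5 to the random $x$ of Step 1, and discard $y'$. If $\|x\|$ can exceed $c$, use $h^2\le1$ instead. We obtain
$$h^2(\Theta)\le C\,E_b\sum_{i,g}\Big[\Big(1\wedge\frac{|e_i^*(\bar v_g)|}{\tau_{ig}}\Big)^2+\sum_{j\in I_g}\Big(1\wedge\frac{|e_i^*(v_j)|}{\tau_{ig}}\Big)^4\Big].\tag{12}$$

*Step 3: averaging.* Let $b_0\in[0,1]$ satisfy $P(b_0\le t)\le Ct^a$ for all $t>0$. For $0<u\le1$,
$$E\Big(1\wedge\frac u{b_0\vee\sigma}\Big)^{2s}\le Cu^{2s}\Big(1+\int_{u\vee\sigma}^1t^{a-2s-1}dt\Big).\tag{13}$$
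Take $u=\rho_{s,a}(\varepsilon)$. If $a<2s$, the right side is at most $C\min(u^a,u^{2s}\sigma^{a-2s})\le C\varepsilon$. If $a>2s$, it is at most $C\varepsilon$. If $a=2s$, it is at most $C\varepsilon\log(1/\varepsilon)$. Multiplying $u$ by a constant changes the left side by at most a constant factor.

In case (a), take $\mathcal K=\{1,\dots,k_0\}$. The family $\mathcal L$ is a basis of the dual space, and we choose the added vectors so that the $e_i^*$ are multiples of its members. The terms of (12) with $i=g$ are $O(D^2)=O(\varepsilon)$. For $i\ne g$, use (6) and (13), with $a=\gamma k_i$ if $i\in\mathcal K$ and $a=0$ otherwise.

In case (b), let $\mathcal K$ index the $p_0+1$ largest of the $b_g$, and let $b_0$ be the smallest of these. If $b_0\le t$, then at least $k-p_0$ of the $b_g$ are at most $t$. So $P(b_0\le t)\le Ct^{(k-p_0)\gamma}$. The terms of (12) belonging to added vectors vanish, and the fourth powers are dominated by the squares. Apply (13) with $s=1$. ∎

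## 7. Proofs of main theorems

**Proof of Theorem 1.** By Lemma 2(b) and Theorem 5(b), the posterior concentrates on $\tilde U(C\varepsilon_{m,n})$. Apply Lemma 1(a), (5) and the bound $D\le\sqrt{C\varepsilon_{m,n}}$. ∎

**Proof of Theorem 2.** Averaging the prior over relabellings does not change the posterior law of $G$. We may therefore assume that $\Pi$ is symmetric, and work with one labelling at the cost of a factor $k!$.

For small $\varepsilon$, the set $U(\varepsilon)-\Theta^*$ is a symmetric convex body of dimension $kd$. The prior density is bounded above and below on $U(\varepsilon)$. By (5), $U(K\varepsilon)-\Theta^*\subset K^C(U(\varepsilon)-\Theta^*)$, so
$$\Pi(U(K\varepsilon))\le CK^C\,\Pi(U(\varepsilon)),\qquad K\ge1,\ K\varepsilon\le\varepsilon_0.\tag{14}$$
Fix a small $\tau>0$. By Theorem 6(a), Lemma 2(a) and (14), with probability at least $1-C\tau$,
$$\int\mathrm{LR}_\Theta\,d\Pi\ge c_\tau\,\Pi(U(1/m)).\tag{15}$$

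Fix a large $K$, and consider the shells $S_i=U(16^{i+1}K/m)\setminus U(16^iK/m)$, $i\ge0$. By the proof of Theorem 1, only shells with $16^iK/m\le C\varepsilon_{m,n}$ matter. Theorem 5(a) and Lemma 2(c) give tests $\varphi_i$ with errors at most $Ce^{-c16^iK}$. By Fubini's theorem and (14),
$$E_*\Big[(1-\varphi_i)\int_{S_i}\mathrm{LR}_\Theta\,d\Pi\Big]\le Ce^{-c16^iK}(16^iK)^C\,\Pi(U(1/m)).$$
Together with (15), this yields
$$E_*\Pi\big(\tilde U(K/m)^c\mid\mathcal S\big)\le o(1)+C\tau+C_\tau\sum_{i\ge0}(16^iK)^Ce^{-c16^iK}.\tag{16}$$
On $\tilde U(K/m)$ we have $d_{\mathcal H}(G,G_0)\le CK^C\delta_n(1/m)$, which is at most $M_m\delta_n(1/m)$ for large $m$.

It remains to exclude distances that are too small. Put $\delta=\delta_n(1/m)$ and
$$A=\{\Theta\in U(K/m):d_{\mathcal H}(G,G_0)<\delta/M_m\}.$$
Take $g$ and $\ell$ from Lemma 1(c) with $\varepsilon=1/m$. By Lemma 1(b), $A$ is covered by the slabs $\{|\ell(v_j)|\le C\delta/M_m\}$, $j\in I_g$. By Lemma 1(c), each $|\ell(v_j)|$ takes a value of at least $c\delta$ on $U(K/m)$.

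Among parallel sections of a symmetric convex body, the central one is the largest, by the Brunn–Minkowski inequality. The body also contains a double cone over that section. So each slab holds at most a fraction $C/M_m$ of the volume of $U(K/m)$. Hence $\Pi(A)\le C_KM_m^{-1}\Pi(U(1/m))$.

Since $E_*\int_A\mathrm{LR}_\Theta\,d\Pi\le\Pi(A)$, (15) gives
$$E_*\Pi(A\mid\mathcal S)\le C\tau+C_{K,\tau}/M_m.$$
Combine this with (16), and let $m\to\infty$, then $K\to\infty$, then $\tau\to0$. ∎

**Proof of Theorem 3.** Take $\Theta'$ from Lemma 1(c) with $\varepsilon=c_1/m$, or with $\varepsilon=c_1/(m\log m)$ at the excluded values of $\gamma$. Its polytope $G'$ satisfies $d_{\mathcal H}(G',G_0)\ge c\delta_n(\varepsilon)$, because $\ell\ge0$ on $G_0$.

For small $c_1$, Theorem 6 gives $mh^2(\Theta')\le1/8$. The two laws of $\mathcal S$ are then within total variation distance $1/2$. So under one of them, $\hat G$ errs by at least $d_{\mathcal H}(G',G_0)/2$ with probability at least $1/4$. Finally, (5) removes $c_1$. ∎

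**Proof of Theorem 4.** We use a half-space version of the test in [15, Theorem 5], and compare square roots of probabilities.

Let $t=d_{\mathcal H}(G,G_0)\ge C\sqrt{\log n/n}$. One of the two polytopes has a vertex $\phi$ at distance $t$ from the other. So some unit $f$ satisfies $f\ge f(\phi)+t$ on the other polytope. Consider the event
$$\frac1n\sum_{i=1}^nf(X_i)\le f(\phi)+\frac t2.$$
By (2) and Hoeffding's inequality, its probability under the first polytope is $P_1\ge c(t/4)^\kappa(1-e^{-nt^2/32})$. Under the other it is $P_2\le e^{-nt^2/8}$.

For large $C$ we have $P_1\ge ct^\kappa$ and $P_2\le P_1/4$. Hence
$$2h^2(\Theta)\ge(\sqrt{P_1}-\sqrt{P_2})^2\ge ct^\kappa.$$
Lemma 2(b) completes the proof. ∎

## Appendix A: Proof of the geometric lemma

(a) If $\ell\in\mathcal L$ vanishes at $\theta_j^*$, then (6) and (4) give $|\ell(v_j)|\le2\rho_{s_j,a_j}(\varepsilon)$. At a vertex, these functions have no common nonzero root in $\{v:\mathbf 1^\top v=0\}$. This bounds $\|v_j\|$, and hence the distance from each vertex of $G_0$ to $G$.

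Within $\Delta^d$, the polytope $G_0$ is cut out by the equations and inequalities coming from $\mathcal L$. For small $\varepsilon$, the point $\theta_j$ can violate only those that are active at $\theta_j^*$. Hoffman's bound [9] states that the distance to a fixed nonempty polyhedron is at most a constant times the largest violation of its constraints. So $\operatorname{dist}(\theta_j,G_0)\le C\rho_{s_j,a_j}(\varepsilon)$ for every $j$. The Hausdorff bound follows by convexity.

(b) Let $t=d_{\mathcal H}(G,G_0)$, and note that $t\le\varepsilon^{1/4}$. Choose a unit $f$ with $f(\theta)-f(\phi_g)\ge c\|\theta-\phi_g\|$ on $G_0$. A topic $\theta_j$ minimizing $f$ over $G$ satisfies $f(\theta_j)\le f(\phi_g)+t$, and it is within $t$ of some $\theta\in G_0$. Hence $\|\theta-\phi_g\|\le2t/c$ and $\|\theta_j-\phi_g\|\le Ct$. For small $\varepsilon$ this forces $j\in I_g$.

(c) Choose a vertex $\phi_g$ such that $\rho_{s_j,a_j}(\varepsilon)\ge\delta_n(\varepsilon)/2$ for $j\in I_g$. Choose a facet through it that attains $a_j$, with function $\ell$, and a vertex $\phi_i$ off that facet. For a small constant $c_1$, set
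$$v_j=c_1\delta_n(\varepsilon)(\phi_g-\phi_i).$$
If $k_g\ge2$, also set $v_{j'}=-v_j$ for one other $j'\in I_g$, so that $\bar v_g=0$. Leave the other topics fixed. Then $\ell(\theta'_j)=-c_1\delta_n(\varepsilon)\ell(\phi_i)$.

In the simplicial case, every other member of $\mathcal L$ vanishing at $\phi_g$ also vanishes at $\phi_i$. In the generic case, all facets have the same exponent. In both cases, (4) shows that $\Theta'\in U(\varepsilon)$ for small $c_1$. ∎

## Appendix B: Proof of the abstract contraction lemma

(a) For $\Theta\in A$ we have $E_*(\sqrt{\mathrm{LR}_\Theta}-1)^2\le2mh^2(\Theta)\le2\tau$. Hence $\mathrm{LR}_\Theta<1/4$ with probability at most $8\tau$. By Fubini's theorem and Markov's inequality, with probability at least $1-16\tau$ we have $\mathrm{LR}_\Theta\ge1/4$ on at least half of the prior mass of $A$.

(b) Coupling two documents through the same $\beta$ gives
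$$h^2(p_\Theta,p_{\Theta'})\le V(p_\Theta,p_{\Theta'})\le Cn\max_j\|\theta_j-\theta'_j\|.$$
Apply (a) to the ball of radius $1/(m^2n)$ about $\Theta^*$. By (P), $\int\mathrm{LR}_\Theta\,d\Pi\ge c(m^2n)^{-kd}$ with probability tending to one.

The set $\{h^2>K\varepsilon_{m,n}\}$ is covered by $(Cmn)^{kd}$ Hellinger balls of radius $m^{-1/2}$ with centres in the set. We use the following standard fact [11; 8, Section 7]. For densities $q_0,q_1$, there is a test based on $m$ observations whose errors under $q_0$, and under every $q$ with $h(q,q_1)\le h(q_0,q_1)/2$, are at most $e^{-cmh^2(q_0,q_1)}$. The constant $c$ is universal.

The maximum $\varphi$ of these tests has type I error at most $(Cmn)^{kd}(mn)^{-cK}$. It also satisfies
$$E_*\Big[(1-\varphi)\int_{h^2>K\varepsilon_{m,n}}\mathrm{LR}_\Theta\,d\Pi\Big]\le(mn)^{-cK}.$$
Taking $K$ large proves the claim.

(c) Discard the statistics with $E_*T^2>C$. Divide the documents into blocks of size $\lceil32C/(c^2\varepsilon)\rceil$. Reject if, for some $T$, at least half of the block means differ from $E_*T$ by $c\sqrt\varepsilon/2$ or more.

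By Chebyshev's inequality, each block gives the wrong indication with probability at most $1/8$. This holds under $\Theta^*$ for every $T$, and under $\Theta\in A$ for the $T$ in $(*)$. The number of blocks is at least a constant multiple of $m\varepsilon$. Hoeffding's inequality and a union bound finish the proof. ∎
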